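\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\flog}{f_{\mathrm{log}}}
\newcommand{\fspec}{f_{\mathrm{spec}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open Problem}

\begin{document}
\title{Logarithmic functions with large image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N64, 11A15, 05B40, 94A55}

\begin{abstract}
A logarithmic function of length $k$ is a map $f$ from $\{1,\dots,k\}$ to an abelian group such that $f(ab)=f(a)+f(b)$ whenever $ab\le k$. Those that are bijections onto $\bZ_k$, called logarithms, give rise to tilings and to short $k$-radius sequences, but they appear to be rare. Blackburn and McKee asked whether, for infinitely many $k$, every logarithmic function into $\bZ_k$ has an image of size $o(k)$. We show that this is not so. The main result is that for large $k$, every arithmetic progression of at most $(\kappa-\varepsilon)k$ terms, in any abelian group, lies in the image of a logarithmic function of length $k$. Here $\kappa=0.828\ldots$ is best possible. We also estimate the number of logarithms of length $k$, and the density of $k$-radius primes, whenever these are non-zero.
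\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $k$ be a positive integer and let $G$ be an abelian group. A \emph{logarithmic function} of length $k$ is a map $f:\{1,\dots,k\}\to G$ that satisfies $f(ab)=f(a)+f(b)$ whenever $ab\le k$. Its values at the primes may be chosen freely, and they determine all the others. We call $f$ a \emph{logarithm} if $G=\bZ_k$ and $f$ is a bijection. For example, the values at $1,2,\dots,6$ of one logarithm of length $6$ are
\[
0,\,2,\,1,\,4,\,5,\,3\,.
\]

Galovich and Stein~\cite{GS} studied logarithms in connection with lattice tilings by semi-crosses, and Forcade and Pollington~\cite{FP} met them in work on Graham's problem on greatest common divisors. Blackburn and McKee~\cite{BM} showed that a logarithm of length $k$ yields asymptotically shortest $k$-radius sequences. Such sequences were later found for every $k$ by other methods~\cite{B,JLT}, but the questions about logarithms raised in~\cite{BM} have proved harder.

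Discrete logarithms show that a logarithm of length $k$ exists when $k+1$ or $2k+1$ is prime. A third family, $k=p(p-1)$ with $p$ prime, is recorded by Caicedo, Chartier and Pach~\cite{CCP}. On the other hand, computer searches show that there is no logarithm of length $195$~\cite{FP}, nor of $42$ further lengths up to $300$~\cite{BM}. Wang and Wang~\cite{WW} have recently used the case $k=211$ to refute a related colouring conjecture. A heuristic argument in~\cite{BM} suggests that for large $k$ a logarithm exists only when there is an algebraic reason for it.

To measure how badly logarithms can fail to exist, Blackburn and McKee defined $M_k$ to be the size of the largest image of a logarithmic function $\{1,\dots,k\}\to\bZ_k$. They asked~\cite[Open Problem~3]{BM} whether $\liminf M_k/k=0$. We show that a large proportion of $\bZ_k$ can always be covered, with no assumption on the arithmetic of $k$, and that the covered part can be prescribed in advance. Define
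\begin{equation}\label{E:kappa}
\kappa=\log(1+\sqrt e)-2\int_1^{\sqrt e}\frac{\log t}{1+t}\,dt=0.828\ldots\,.
\end{equation}
Our main result (Theorem~\ref{thm:main}) says that for large $k$, any arithmetic progression with at most $(\kappa-\varepsilon)k$ terms, in any abelian group, is contained in the image of a logarithmic function of length $k$. No larger constant will do (Proposition~\ref{prop:sharp}). In particular
\begin{equation}\label{E:Mk}
M_k\ge(\kappa-o(1))k,
\end{equation}
and for every large $h$ there is a logarithmic function of length $\lceil 1.208h\rceil$ that takes \emph{every} value in $\bZ_h$.

The number $1-\kappa$ is the Hall--Montgomery constant. Granville and Soundararajan~\cite{GrS}, building on work of Hall~\cite{Hall}, proved that a completely multiplicative function with values $\pm1$ equals $-1$ on at most $(\kappa+o(1))k$ of the integers up to $k$. The known extremal example takes the value $-1$ exactly at the primes above $k^{1/(1+\sqrt e)}$. Their theorem supplies our upper bound, and our construction divides the primes at essentially the same point. That the values at large primes can be rearranged is an observation from~\cite{FP} and~\cite{BM}. What we add is a way of choosing those values so that the multiples of the large primes fill out an interval with almost no waste.

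We also count logarithms. Let $\flog(k)$ be the number of logarithms of length $k$; this was tabulated for $k\le42$ in~\cite{BM}. We show that either $\flog(k)=0$ or
\begin{equation}\label{E:count}
\log\flog(k)=k-\frac{k\log\log k}{\log k}+O\Bigl(\frac{k}{\log k}\Bigr),
\end{equation}
and we deduce a corresponding estimate for the density of $k$-radius primes.

We do not solve the central problem in this area, which is to decide for which $k$ a logarithm exists. We cannot even prove that infinitely many lengths fail. Nor do we know the value of $\liminf M_k/k$: the constant $\kappa$ is sharp for progressions, but it need not be sharp in~\eqref{E:Mk}.

The paper is arranged as follows. In \S\ref{sec:preliminaries} we state the results that we quote and prove a lemma on products of two primes. In \S\ref{sec:construction} we construct a single function whose images on all initial segments, over a wide range of lengths, cover an interval efficiently by translation. The main theorem and its consequences are proved in \S\ref{sec:main}, and~\eqref{E:count} in \S\ref{sec:density}. We end in \S\ref{sec:open} with some open problems.

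\section{Preliminaries}\label{sec:preliminaries}

The letters $p$, $q$, $q'$ and $\ell$ always denote primes. An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. We write $\varphi$ for Euler's function, $\pi(x)$ for the number of primes up to $x$, and $\omega(n)$ for the number of distinct primes dividing $n$. A function $g$ on $\bN$ is \emph{completely additive} if $g(ab)=g(a)+g(b)$ for all $a$ and $b$. The logarithmic functions of length $k$ are exactly the restrictions of such functions to $\{1,\dots,k\}$.

\subsection{Two known theorems}

\begin{theorem}[Granville and Soundararajan~\cite{GrS}]\label{thm:GS}
As $k\to\infty$, uniformly over completely multiplicative functions $\chi:\bN\to[-1,1]$,
\[
\sum_{n\le k}\chi(n)\ge(1-2\kappa+o(1))k.
\]
\end{theorem}

\begin{theorem}[Mills~\cite{Mills}]\label{thm:Mills}
Let $h$ be odd, let $q_1,\dots,q_r$ be distinct primes, and let $b_1,\dots,b_r\in\bZ_h$. There are infinitely many primes $p\equiv1\bmod h$ for which some homomorphism $\bZ_p^*\to\bZ_h$ sends $q_i$ to $b_i$ for every $i$.
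\end{theorem}

Neither theorem is needed for the construction itself, which uses only the prime number theorem and Mertens' estimate
\begin{equation}\label{E:Mertens}
\sum_{u<q\le v}\frac1q=\log\frac{\log v}{\log u}+O\Bigl(\frac1{\log u}\Bigr)\qquad(2\le u\le v).
\end{equation}

\subsection{Products of two large primes}

For $1/3<\alpha<1/2$, define
\[
I(\alpha)=2\int_1^{1/\alpha-1}\frac{\log t}{1+t}\,dt
\qquad\text{and}\qquad
w(\alpha)=2\log(1/\alpha-1).
\]
The number $\alpha_0=1/(1+\sqrt e)$ lies in this range. We have
\begin{equation}\label{E:alpha0}
\kappa=\log(1/\alpha_0)-I(\alpha_0),\qquad\text{and}\qquad w(\alpha)<1\ \text{ for }\alpha>\alpha_0.
\end{equation}

\begin{lemma}\label{lem:pairs}
Fix $\alpha\in(1/3,1/2)$ and $\eta>0$. Put $y=k^\alpha$, and let $\cP$ be the set of ordered pairs $(q,q')$ of primes, not necessarily distinct, with $q,q'>y$ and $qq'\le k$. The following hold as $k\to\infty$.
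\begin{itemize}
\item[(i)] $\sum_{(q,q')\in\cP}1/(qq')=I(\alpha)+o(1)$.
\item[(ii)] Uniformly for $y^2/(1+\eta)\le x\le k$, the number of pairs in $\cP$ with $x<qq'\le(1+\eta)x$ is at most $(w(\alpha)+o(1))\,\eta x/\log x$.
\end{itemize}
\end{lemma}

\begin{proof}
Place a mass $1/q$ at the point $\beta=\log q/\log k$ for each prime $q$. By~\eqref{E:Mertens}, the distribution function of this measure on $[\alpha,1]$ converges uniformly to that of $d\beta/\beta$. Note also that
\begin{equation}\label{E:integral}
\int_\alpha^{\gamma-\alpha}\frac{d\beta}{\beta(\gamma-\beta)}=\frac2\gamma\log(\gamma/\alpha-1).
\end{equation}

The sum in (i) therefore tends to the integral of $1/(\beta\beta')$ over the triangle $\beta,\beta'\ge\alpha$, $\beta+\beta'\le1$. On setting $\gamma=\beta+\beta'$, this becomes the integral of~\eqref{E:integral} over $2\alpha\le\gamma\le1$. The substitution $\gamma=\alpha(1+t)$ turns it into $I(\alpha)$.

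For (ii), write $x=k^\gamma$, so that $2\alpha-o(1)\le\gamma\le1$. In any pair that we count, $y<q\le(1+\eta)x/y$, and so $x/q\ge y/(1+\eta)$. By the prime number theorem, the number of primes $q'$ in $(x/q,(1+\eta)x/q]$ is then $(1+o(1))\eta x/(q\log(x/q))$, uniformly in $q$. Partial summation and~\eqref{E:integral} give
\[
\sum_{y<q\le(1+\eta)x/y}\frac1{q\log(x/q)}
=\frac{(2/\gamma)\log(\gamma/\alpha-1)+o(1)}{\log k}
\le\frac{w(\alpha)+o(1)}{\log x},
\]
and (ii) follows.
\end{proof}

\section{A construction}\label{sec:construction}

Suppose that $f$ is a logarithmic function of length $k$ and that $q>\sqrt k$. The values of $f$ on the multiples of $q$ form a translate of the set $\{f(m):m\le k/q\}$, and we may choose the translation $f(q)$ as we please. So we would like the sets $\{f(m):m\le M\}$ to cover an interval efficiently by translation.

For a single value of $M$, a discrete logarithm to a modulus close to $M$ would achieve this. We need one function that works for all $M$ at once. We obtain it from discrete logarithms modulo powers of two fixed primes, since products of such powers can be found close to any large $M$.

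\begin{lemma}\label{lem:cover}
For every $\eta>0$ there is a constant $M_0\ge1$ with the following property. For all sufficiently large $X$, there exist a completely additive function $g:\bN\to\bZ$ and a positive integer $L\le X(\log X)^5$ such that, for every real $M\in[M_0,X]$, there is a set $T\subseteq\bZ$ with
\[
|T|\le(1+\eta)L/M
\qquad\text{and}\qquad
\{0,1,\dots,L-1\}\subseteq T+\{g(m):1\le m\le M\}.
\]
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $(1-\theta)^{-3}<1+\eta$, and fix distinct odd primes $P,R>1/\theta$. The ratio $\log R/\log P$ is irrational. So there is an integer $J$ such that the points $j\log R/\log P$ with $1\le j\le J$ meet every arc of $\bR/\bZ$ of length $-\log(1-\theta)/\log P$. Put $M_0=PR^J/(1-\theta)$. Then for each $M\ge M_0$ there are integers $i\ge1$ and $1\le j\le J$ with
\begin{equation}\label{E:modulus}
(1-\theta)M\le P^iR^j\le M.
\end{equation}

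Let $P^E$ be the largest power of $P$ not exceeding $X$. Choose primitive roots $\gamma_1$ modulo $P^E$ and $\gamma_2$ modulo $R^J$. Define a completely additive function $g_1:\bN\to\bZ$ by setting $g_1(P)=0$ and, for $\ell\ne P$, by requiring that
\[
0\le g_1(\ell)<\varphi(P^E)\qquad\text{and}\qquad\gamma_1^{g_1(\ell)}\equiv\ell\bmod P^E.
\]
Define $g_2$ in the same way from $R$, $R^J$ and $\gamma_2$. For $m$ coprime to $PR$ we then have $\gamma_1^{g_1(m)}\equiv m\bmod P^E$ and $\gamma_2^{g_2(m)}\equiv m\bmod R^J$. An integer $m\le X$ has at most $\log_2X$ prime factors, counted with multiplicity, so
\begin{equation}\label{E:spread}
0\le g_1(m)\le X\log_2X\qquad\text{and}\qquad0\le g_2(m)\le R^J\log_2X.
\end{equation}
Now put
\[
B=\lceil X(\log X)^2\rceil,\qquad H=\lceil(\log X)^2\rceil,\qquad L=BH,\qquad g=g_1+Bg_2.
\]
Clearly $L\le X(\log X)^5$ when $X$ is large.

Let $M\in[M_0,X]$, take $i$ and $j$ as in~\eqref{E:modulus}, and note that $i\le E$. Let $T$ consist of the integers $t_1+Bt_2$, where $t_1$ is a multiple of $\varphi(P^i)$ in $[-X\log_2X,B)$ and $t_2$ is a multiple of $\varphi(R^j)$ in $[-R^J\log_2X,H)$.

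We first check that $T$ gives a covering. Each element of $\{0,\dots,L-1\}$ has the form $u+Bv$ with $0\le u<B$ and $0\le v<H$. By the Chinese remainder theorem, there is a positive integer $m\le P^iR^j\le M$ with $m\equiv\gamma_1^u\bmod P^i$ and $m\equiv\gamma_2^v\bmod R^j$. This $m$ is coprime to $PR$. Since $\gamma_1$ and $\gamma_2$ remain primitive roots modulo $P^i$ and $R^j$, the integers
\[
t_1=u-g_1(m)\qquad\text{and}\qquad t_2=v-g_2(m)
\]
are multiples of $\varphi(P^i)$ and $\varphi(R^j)$ respectively. By~\eqref{E:spread} they lie in the stated ranges. Hence $u+Bv=(t_1+Bt_2)+g(m)\in T+g(m)$.

It remains to bound $|T|$. As $\varphi(P^i)\le X$ and $\varphi(R^j)\le R^J$, we have
\[
|T|\le\frac{B+X\log_2X+X}{\varphi(P^i)}\cdot\frac{H+R^J\log_2X+R^J}{\varphi(R^j)}
=\frac{(1+o(1))L}{\varphi(P^iR^j)}
\]
as $X\to\infty$, uniformly in $M$. Finally $\varphi(P^iR^j)\ge(1-\theta)^3M$, by~\eqref{E:modulus} and the choice of $P$ and $R$. So $|T|\le(1+\eta)L/M$ for large $X$.
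\end{proof}

\section{Progressions in the image}\label{sec:main}

If we let $f$ agree with $g$ at the primes up to $\sqrt k$, and use the larger primes as translations, then Lemma~\ref{lem:cover} covers an interval of length about $k\log2$. To do better we also use some primes below $\sqrt k$ as translations. Then $f$ no longer agrees with $g$ on their multiples, so the translates have holes. But each hole is itself a translate of a set $\{g(m):m\le M\}$ with $M$ small, and so one spare large prime can fill it. The supply of spare primes runs out exactly when the dividing line reaches $k^{\alpha_0}$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, and let $k$ be sufficiently large in terms of $\varepsilon$. For every abelian group $G$ and all $a,d\in G$, there is a logarithmic function $f:\{1,\dots,k\}\to G$ whose image contains $a+jd$ for every integer $j$ with $0\le j<(\kappa-\varepsilon)k$.
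\end{theorem}

\begin{proof}
By~\eqref{E:alpha0} and continuity, we may fix $\alpha\in(\alpha_0,1/2)$, and then $\eta>0$, such that
\begin{equation}\label{E:parameters}
(1+\eta)w(\alpha)<1\qquad\text{and}\qquad\frac{\log(1/\alpha)}{(1+\eta)^2}-I(\alpha)>\kappa-\varepsilon.
\end{equation}
Put $y=k^\alpha$ and $X=k/y$. Let $\cP$ be as in Lemma~\ref{lem:pairs}, and let $M_0$, $g$ and $L$ be as in Lemma~\ref{lem:cover}. For $s\ge0$ write $x_s=(1+\eta)^sy$ and $\Delta_s=(x_s,x_{s+1}]$.

\medskip\noindent\emph{Step 1: reserving primes for the holes.}
Suppose that some pair in $\cP$ has its product in $\Delta_s$. Then $y^2/(1+\eta)<x_s<k$. By Lemma~\ref{lem:pairs}(ii), the number of such pairs is at most
\[
(w(\alpha)+o(1))\frac{\eta x_s}{\log x_s}.
\]
By the prime number theorem, the number of primes in $\Delta_{s-1}$ is
\[
\frac{1+o(1)}{1+\eta}\cdot\frac{\eta x_s}{\log x_s}.
\]
For large $k$ the second number exceeds the first, by~\eqref{E:parameters}. So we may assign distinct primes of $\Delta_{s-1}$ to these pairs. Doing this for every $s$ gives an injection $r$ from $\cP$ to the primes, with
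\begin{equation}\label{E:patch}
\frac{qq'}{(1+\eta)^2}<r(q,q')<qq'.
\end{equation}
We call the primes $r(q,q')$ \emph{patches}.

Since $3\alpha>1$, every patch is greater than $y^2/(1+\eta)^2>k/y$. Both entries of a pair in $\cP$ are less than $k/y$, and so is $y$. Hence no entry of a pair is a patch, and no prime up to $y$ is a patch.

\medskip\noindent\emph{Step 2: covering an interval.}
Call an index $s\ge0$ \emph{usable} if $x_{s+1}\le k/M_0$. There are $O(\log k)$ usable indices. For each of them let $A_s$ be the set of primes in $\Delta_s$ that are not patches, and let $A$ be the union of these sets. Every prime in $(y,k/((1+\eta)M_0)]$ is either a patch or an element of $A$. So~\eqref{E:Mertens}, \eqref{E:patch} and Lemma~\ref{lem:pairs}(i) give
\begin{equation}\label{E:mass}
\sum_{q\in A}\frac1q\ge\log(1/\alpha)-(1+\eta)^2I(\alpha)-o(1).
\end{equation}

For usable $s$, the number $k/x_{s+1}$ lies in $[M_0,X]$. Let $T_s$ be the set that Lemma~\ref{lem:cover} provides for $M=k/x_{s+1}$. From the elements of $A_s$ form as many disjoint \emph{batches} of size $|T_s|$ as possible, and let $N$ be the total number of batches over all usable $s$. Each $q\in A_s$ satisfies $1/x_{s+1}>1/((1+\eta)q)$, so
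\[
NL\ge\sum_s\Bigl(\frac{|A_s|\,k}{(1+\eta)x_{s+1}}-L\Bigr)
\ge\frac{k}{(1+\eta)^2}\sum_{q\in A}\frac1q-O(L\log k).
\]
Now $L\le k^{1-\alpha}(\log k)^5$, so the error term is $o(k)$. By~\eqref{E:parameters} and~\eqref{E:mass}, we have $NL\ge(\kappa-\varepsilon)k$ for large $k$.

Number the batches $0,1,\dots,N-1$. If batch $\nu$ was formed from $A_s$, let $q\mapsto t(q)$ be any bijection from that batch to $\nu L+T_s$. The primes of this batch satisfy $k/x_{s+1}\le k/q$. So Lemma~\ref{lem:cover} shows that every integer $j$ with $0\le j<NL$ can be written as
\begin{equation}\label{E:representation}
j=t(q)+g(m),\qquad\text{where $q$ lies in a batch and }qm\le k.
\end{equation}

\medskip\noindent\emph{Step 3: the function.}
At primes $\ell\le k$ that are not patches, define
\[
f(\ell)=\begin{cases}
g(\ell)d&\text{if }\ell\le y,\\
a+t(\ell)d&\text{if $\ell$ lies in a batch},\\
0&\text{otherwise.}
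\end{cases}
\]
At the patches, define
\[
f\bigl(r(q,q')\bigr)=f(q)+g(q')d\qquad\text{for }(q,q')\in\cP.
\]
This makes sense because $r$ is injective and $q$ is not a patch. These values determine a logarithmic function $f$ of length $k$, and $f(m)=g(m)d$ whenever $m$ is $y$-smooth.

Let $0\le j<NL$, and take $q$ and $m$ as in~\eqref{E:representation}. If $m$ is $y$-smooth, then
\[
f(qm)=a+t(q)d+g(m)d=a+jd.
\]
Otherwise $m=q'm'$ for some prime $q'>y$, and then $(q,q')\in\cP$. We have $m'\le k/(qq')<k/y^2<y$, so $m'$ is $y$-smooth. The integer $n=r(q,q')\,m'$ is less than $qm\le k$, by~\eqref{E:patch}, and
\[
f(n)=a+t(q)d+g(q')d+g(m')d=a+\bigl(t(q)+g(m)\bigr)d=a+jd.
\]
In both cases $a+jd$ lies in the image of $f$.
\end{proof}

\begin{proposition}\label{prop:sharp}
The constant $\kappa$ in Theorem~\ref{thm:main} is best possible. More precisely, let $W(k)$ be the largest integer $W$ such that some logarithmic function $\{1,\dots,k\}\to\bZ$ takes all the values $1,3,\dots,2W-1$. Then $W(k)=(\kappa+o(1))k$.
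\end{proposition}

\begin{proof}
The lower bound is Theorem~\ref{thm:main} with $G=\bZ$, $a=1$ and $d=2$. For the upper bound, extend a function attaining $W(k)$ to a completely additive function $f:\bN\to\bZ$. Then $\chi=(-1)^f$ is completely multiplicative, and it equals $-1$ on at least $W(k)$ integers up to $k$. Theorem~\ref{thm:GS} gives $k-2W(k)\ge(1-2\kappa+o(1))k$, as required.
\end{proof}

\begin{corollary}\label{cor:Mk}
We have $\liminf_{k\to\infty}M_k/k\ge\kappa$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $G=\bZ_k$, $a=0$ and $d=1$.
\end{proof}

\begin{corollary}\label{cor:onto}
Let $h$ be sufficiently large, and put $k=\lceil1.208h\rceil$.
\begin{itemize}
\item[(i)] There is a logarithmic function from $\{1,\dots,k\}$ onto $\bZ_h$.
\item[(ii)] If $h$ is odd, there are infinitely many primes $p\equiv1\bmod h$ such that every coset of the $h$-th powers in $\bZ_p^*$ contains one of $1,2,\dots,k$.
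\end{itemize}
\end{corollary}

\begin{proof}
Since $1.208\kappa>1$, part (i) follows from Theorem~\ref{thm:main} with $G=\bZ_h$, $a=0$ and $d=1$. Let $f$ be such a function. For odd $h$, Theorem~\ref{thm:Mills} gives infinitely many primes $p>k$ with $p\equiv1\bmod h$ for which $f$ extends to a homomorphism $\bZ_p^*\to\bZ_h$. This homomorphism is onto, so its kernel is the group of $h$-th powers. Part (ii) follows.
\end{proof}

\section{The number of logarithms and the density of $k$-radius primes}\label{sec:density}

We recall two definitions from~\cite{BM}. A logarithm $f$ of length $k$ is a \emph{special KM-logarithm} if $k$ is odd, or if $k$ is even and $f(m)$ is even for every divisor $m$ of $k/2$. Write $\fspec(k)$ for the number of these. A \emph{$k$-radius prime} is a prime $p\equiv1\bmod 2k$ such that the powers $m^{(p-1)/k}$, for $1\le m\le k$, are distinct modulo $p$. By~\cite[Theorem~8.1]{BM}, the $k$-radius primes have density
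\begin{equation}\label{E:density}
c_k=\frac{2^{\omega_k}\fspec(k)}{\varphi(2k)\,k^{\pi(k)}}
\end{equation}
among all primes, where $\omega_k=0$ for odd $k$ and $\omega_k=\omega(k/2)$ for even $k$.

\begin{theorem}\label{thm:count}
Let $k\ge3$, and let $F$ be either $\flog(k)$ or $\fspec(k)$. If $F\ne0$, then
\[
\log F=\pi(k)(\log k-\log\log k)+O(k/\log k),
\]
with an absolute implied constant. In particular,~\eqref{E:count} holds whenever a logarithm of length $k$ exists.
\end{theorem}

\begin{proof}
We may assume that $k$ is large. The prime number theorem gives $\pi(k)\log k=k+O(k/\log k)$, which shows that the two forms of the estimate are equivalent. It also gives
\begin{equation}\label{E:logsum}
\sum_{q\le k}\log(k/q)=O(k/\log k).
\end{equation}

For the upper bound, choose the values of a logarithm $f$ at the primes in increasing order. The primes up to $\sqrt k$ contribute $O(\sqrt k\log k)$ to $\log F$. When we reach a prime $q>\sqrt k$, the function is already determined on all integers whose prime factors are less than $q$, and its values there must be distinct. So the number of values still available for $f(q)$ is the number of integers up to $k$ that have a prime factor at least $q$. By~\eqref{E:Mertens}, this is at most
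\[
k\sum_{q\le\ell\le k}\frac1\ell\le\frac{Ck}{\log k}\bigl(1+\log(k/q)\bigr)
\]
for an absolute constant $C$. Take logarithms and sum over $q$, using $\log(1+u)\le u$ and~\eqref{E:logsum}. This gives the upper bound.

For the lower bound we use the rearrangements described in~\cite[\S9.1]{BM}. Let $f$ be one of the functions counted by $F$. For $j\ge1$, let $B_j$ be the set of primes $q>\sqrt k$ with $\lfloor k/q\rfloor=j$ and $q\nmid k$. The values of $f$ on the multiples of $q\in B_j$ form the set $f(q)+\{f(1),\dots,f(j)\}$. So permuting the values $f(q)$ within each $B_j$ leaves the image of $f$ unchanged. It also leaves $f$ unchanged on the divisors of $k$. Distinct permutations give distinct functions, because $f$ is injective. Hence $F\ge\prod_jb_j!$, where $b_j=|B_j|$.

Put $b=\sum_jb_j=\pi(k)+O(\sqrt k)$. Since $\sum_j1/(j(j+1))=1$, the concavity of the logarithm gives $\sum_jb_j\log(b_j/b)\ge-\sum_jb_j\log(j(j+1))$. Using $\log b_j!\ge b_j\log b_j-b_j$, we obtain
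\[
\log F\ge b\log b-b-\sum_{q\le k}\bigl(2\log(k/q)+\log2\bigr).
\]
By~\eqref{E:logsum}, the right-hand side is $\pi(k)(\log k-\log\log k)+O(k/\log k)$.
\end{proof}

\begin{corollary}\label{cor:density}
If $k\ge3$ and there is at least one $k$-radius prime, then
\[
c_k=\exp\Bigl(-\frac{k\log\log k}{\log k}+O\Bigl(\frac k{\log k}\Bigr)\Bigr).
\]
In particular, this holds whenever $2k+1$ is prime.
\end{corollary}

\begin{proof}
A $k$-radius prime gives a special KM-logarithm~\cite[Theorem~7.2]{BM}, so $\fspec(k)\ne0$. Substitute Theorem~\ref{thm:count} into~\eqref{E:density}, and note that $\omega_k$ and $\log\varphi(2k)$ are both $O(\log k)$. If $2k+1$ is prime, then it is itself a $k$-radius prime.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{open}
Determine $\liminf_{k\to\infty}M_k/k$. Is it equal to $1$?
\end{open}

Corollary~\ref{cor:Mk} places this number in $[\kappa,1]$. Our construction makes use only of integers with exactly one prime factor above some bound. Such integers have an odd number of prime factors above that bound, so Theorem~\ref{thm:GS} shows that no construction of this kind can pass $\kappa$.

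Blackburn and McKee also considered the largest $R_k\le k$ for which some logarithmic function $\{1,\dots,k\}\to\bZ_k$ is injective on the $R_k$-smooth numbers. Our method says nothing about smooth numbers. For general $k$ we have only the following bound, which comes from a random choice.

\begin{proposition}\label{prop:Rk}
There is a constant $c>0$ such that $R_k\ge c(\log k)^2$ for all large $k$.
\end{proposition}

\begin{proof}
Put $y=2c(\log k)^2$, and let $\Psi$ be the number of $y$-smooth integers up to $k$. With $\sigma=1/2-1/\log y$, Rankin's bound gives
\[
\Psi\le k^\sigma\prod_{\ell\le y}(1-\ell^{-\sigma})^{-1}
\le\sqrt k\,\exp\Bigl(\frac{-\log k+O(\sqrt y)}{\log y}\Bigr),
\]
where we used $\ell^{-\sigma}\le e\,\ell^{-1/2}$ for $\ell\le y$. If $c$ is small enough, then $\Psi^2<k/\log_2k$ for large $k$.

Choose the values $f(\ell)\in\bZ_k$ independently and uniformly at random. For distinct $m,m'\le k$, some $f(\ell)$ occurs in $f(m)-f(m')$ with a non-zero coefficient of absolute value at most $\log_2k$. So $f(m)=f(m')$ with probability at most $(\log_2k)/k$. The expected number of coincidences among $y$-smooth numbers is therefore less than $1$, and $R_k\ge\lfloor y\rfloor$.
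\end{proof}

\begin{open}
Is $R_k=(\log k)^{2+o(1)}$ for almost all $k$?
\end{open}

Any upper bound $R_k<k$ that held infinitely often would be a first step on the main problem, which we restate to take account of the third family of logarithms.

\begin{open}
For large $k$, does a logarithm of length $k$ exist only when $k$ is $p-1$, $(p-1)/2$ or $p(p-1)$ for some prime $p$? Are there at least infinitely many $k$ for which none exists?
\end{open}

\end{document}
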